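\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Sp{\mathbb{S}^1}
\newcommand\LL{\mathcal{L}}
\newcommand\A{\mathbf{A}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[A short proof of dispersive estimates]{A short proof of dispersive and
Strichartz estimates for 2D wave equations with critical potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the time-decay and Strichartz estimates of Fanelli,
Zhang and Zheng for the planar wave equation with a scaling-critical
electromagnetic potential. Both follow from one inequality: the
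$L^1\to L^\infty$ norm of a function of the Hamiltonian is at most a constant
times that of the same function of the free Laplacian. This inequality comes
from a classical Bessel identity and d'Alembert's formula on the circle. The
two potentials are handled together, so time decay is also obtained when the
electric potential does not vanish.
\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{120mm}
{\small {\bf Key Words:} wave equation, time decay, Strichartz estimates,
Aharonov--Bohm field, inverse-square potential.}\\
{\small {\bf AMS Classification:} 42B37, 35L05, 35Q40.}
\end{minipage}
\end{center}

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{wave}
\partial_t^2u+\LL_{\A,a}u=0\quad\text{on }\R\times\R^2,\qquad
u(0)=f,\quad \partial_tu(0)=g,
\end{equation}
for the scale-invariant Hamiltonian
\[
\LL_{\A,a}=\Big(i\nabla+\frac{\A(\hat x)}{|x|}\Big)^2+\frac{a(\hat x)}{|x|^2},
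\qquad \hat x=\frac{x}{|x|}=(\cos\theta,\sin\theta).
\]
We always take $a\in L^\infty(\Sp;\R)$ and $\A\in W^{1,\infty}(\Sp;\R^2)$ with
$\A(\hat x)\cdot\hat x=0$. Thus
$\A(\hat x)=A(\theta)(-\sin\theta,\cos\theta)$ for a real periodic function
$A$. Constant $A$ gives the Aharonov--Bohm field, and constant $a$ gives the
inverse-square potential. Let $\Phi_\A=\frac1{2\pi}\int_0^{2\pi}A\,d\theta$ be
the flux. Fanelli, Zhang and Zheng \cite{FZZ} studied \eqref{wave} under the
condition
\begin{equation}\label{sub}
\Phi_\A\notin\Z,\qquad
\|a_-\|_{L^\infty}<\operatorname{dist}(\Phi_\A,\Z)^2,
\end{equation}
where $a_-=\max\{0,-a\}$. Most of our argument needs only
\begin{equation}\label{pos}
L_{\A,a}:=(i\partial_\theta+A)^2+a\ge0\quad\text{on }L^2(\Sp).
\end{equation}
This holds whenever $a\equiv0$, and it follows from \eqref{sub} (see Lemma
\ref{lem:norms}). Under \eqref{pos} we realize $\LL_{\A,a}$ as the Friedrichs
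extension from $C_c^\infty(\R^2\setminus\{0\})$, and we write
$H=\sqrt{\LL_{\A,a}}$. The solution of \eqref{wave} is
\begin{equation}\label{sol}
u(t)=\cos(tH)f+\frac{\sin(tH)}{H}\,g .
\end{equation}
The earlier results closest to ours are the following.

\medskip\noindent
{\bf Electric potentials and cones.}
Burq, Planchon, Stalker and Tahvildar-Zadeh \cite{BPST1,BPST2} proved Strichartz
estimates for inverse-square potentials by a perturbation argument based on
local smoothing. On flat cones, Blair, Ford and Marzuola \cite{BFM} obtained
decay and Strichartz estimates from the wave kernel of Cheeger and Taylor
\cite{CT}, and Zhang \cite{Z} treated the half-wave group through the spectral
measure. Jia and Zhang \cite{JZ} proved decay on a class of cones of dimension
at least three with smooth angular potentials, using a parametrix on the cross
section.

\medskip\noindent
{\bf Electromagnetic potentials.}
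Fanelli, Felli, Fontelos and Primo \cite{FFFP} proved $L^1\to L^\infty$ decay
for the Schr\"odinger group when $a\in W^{1,\infty}$ and $L_{\A,a}>0$, by WKB
asymptotics of the angular eigenfunctions. For such $a$, decay for waves can
also be deduced from their theorem by subordination, as in \cite{DPR}.

In \cite{FZZ}, the heat and wave kernels of $\LL_{\A,0}$ are computed and
estimated, and a Littlewood--Paley theory is built on the former. The potential
$a$ is then added by local smoothing and the Christ--Kiselev lemma, with Hankel
transplantation for the lowest angular modes. Gao, Yin, Zhang and Zheng
\cite{GYZZ} replaced the wave kernel by an explicit spectral measure of
$\LL_{\A,0}$, and again added $a$ by local smoothing.

A different route is to bound intertwining operators on $L^p$, $1<p<\infty$.
Fanelli, Su, Wang, Zhang and Zheng \cite{FSWZZ} did this for
$a\in W^{1,\infty}$, with a symmetry condition at half-integer flux. D'Ancona,
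Gao and Zhang \cite{DGZ} did it for the wave operators when
$a\in W^{3,\infty}$ and $\Phi_\A\notin\frac12\Z$. They also showed that the
Aharonov--Bohm wave operators are unbounded on $L^1$ and $L^\infty$.

\medskip
Our aim is to prove both theorems of \cite{FZZ} by a direct and much shorter
argument. Fix $\varphi\in C_c^\infty(\R)$ supported in $[1/2,2]$ such that the
functions $\varphi_j(\lambda)=\varphi(2^{-j}\lambda)$, $j\in\Z$, sum to $1$ on
$(0,\infty)$.

\begin{definition}
For $s\in\R$, the Sobolev and Besov norms adapted to $\LL_{\A,a}$ are
\[
\|f\|_{\dot H^s_{\A,a}}=\|H^sf\|_{L^2(\R^2)},\qquad
\|f\|_{\dot{\mathcal B}^s_{1,1,\A,a}}
=\sum_{j\in\Z}2^{js}\|\varphi_j(H)f\|_{L^1(\R^2)} .
\]
\end{definition}

As usual, estimates are proved for data in $L^2$ and extend to the completions.

\begin{theorem}\label{thm:decay}
Assume \eqref{pos}. Then, for all $t\ne0$,
\[
\Big\|\frac{\sin(tH)}{H}f\Big\|_{L^\infty(\R^2)}
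\le C|t|^{-\frac12}\|f\|_{\dot{\mathcal B}^{1/2}_{1,1,\A,a}},\qquad
\|e^{itH}f\|_{L^\infty(\R^2)}
\le C|t|^{-\frac12}\|f\|_{\dot{\mathcal B}^{3/2}_{1,1,\A,a}} .
\]
\end{theorem}

\begin{remark}
For $a\equiv0$ the first estimate is \cite[Theorem 1.1]{FZZ} and the second is
in \cite{GYZZ}. The case $a\not\equiv0$ was left open in \cite{FZZ}. Theorem
\ref{thm:decay} covers it in the adapted Besov norm, including the negative
constants $a$ allowed by \eqref{sub}.
\end{remark}

We call $(q,r)$ \emph{admissible}, with regularity $s$, if
\begin{equation}\label{adm}
2\le q\le\infty,\quad 2\le r<\infty,\qquad
\frac2q+\frac1r\le\frac12,\qquad s=1-\frac2r-\frac1q .
\end{equation}
These conditions force $q>4$ and $0\le s<1$.

\begin{theorem}\label{thm:Stri}
Assume \eqref{sub} and \eqref{adm}. Then the solution \eqref{sol} satisfies
\begin{equation}\label{stri}
\|u\|_{L^q(\R;L^r(\R^2))}\le
C\big(\|f\|_{\dot H^s_{\A,0}}+\|g\|_{\dot H^{s-1}_{\A,0}}\big).
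\end{equation}
If \eqref{sub} is weakened to \eqref{pos}, the same estimate holds with
$\dot H^s_{\A,a}$ and $\dot H^{s-1}_{\A,a}$ on the right.
\end{theorem}

\begin{remark}
The first assertion is \cite[Theorem 1.2]{FZZ}. The second includes the critical
constant $a\equiv-\operatorname{dist}(\Phi_\A,\Z)^2$.
\end{remark}

Both theorems are consequences of the inequality
\begin{equation}\label{key}
\big\|F(\sqrt{\LL_{\A,a}})\big\|_{L^1\to L^\infty}\le
C\,\big\|F(\sqrt{-\Delta})\big\|_{L^1\to L^\infty},
\end{equation}
where $C$ does not depend on $F$. Between two circles centred at the origin, the
kernel of $F(H)$ is a function $K(P)$ of $P=\sqrt{L_{\A,a}}$. We show that
$K(\nu)$ is the cosine transform of a bounded function on $[0,2\pi]$, up to an
error $O(\nu^{-2})$. The first part is controlled by the wave equation on the
circle in bounded time, where $a$ is a harmless perturbation. The error is
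controlled by $H^1(\Sp)\subset L^\infty(\Sp)$. The kernel is never computed, and
we need no heat kernel bounds, square function, local smoothing, transplantation
or eigenfunction asymptotics.

Several ingredients are borrowed. Viewing the kernel as a function of $P$ is the
method of \cite{CT}. Its combination with the integrals of Weber and Schl\"afli
appears in \cite{FZZ,GYZZ,JZ}. Splitting a function of an operator into a
bounded-time wave part and a smoothing part is an idea of Cheeger, Gromov and
Taylor \cite{CGT}. The passage from decay to Strichartz estimates is standard.
For $a\equiv0$, \eqref{key} can be read off from the explicit kernels in
\cite{FZZ,GYZZ}. Our contribution is the splitting in Lemma \ref{lem:split} and
its use with Lemma \ref{lem:circle}, which give \eqref{key} for all bounded $a$
at once. We have not found this in the literature.

Below, $C$ may depend on $\A$, $a$, the exponents and fixed cutoff functions.

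\section{Analysis of the operator $\LL_{\A,a}$}

\subsection{Separation of variables}

Let $D=i\partial_\theta+A(\theta)$, which is self-adjoint on $H^1(\Sp)$. Solving
the transport equation $\partial_\tau v=iDv$ gives
\begin{equation}\label{transport}
e^{i\tau D}h(\theta)=
\exp\Big(i\int_{\theta-\tau}^{\theta}A(\theta')\,d\theta'\Big)\,h(\theta-\tau).
\end{equation}
In polar coordinates $(\rho,\theta)$, the quadratic form of $\LL_{\A,a}$ is
\begin{equation}\label{form}
\int_0^\infty\!\!\int_{\Sp}
\Big(|\partial_\rho f|^2+\frac{|Df|^2+a|f|^2}{\rho^2}\Big)\,d\theta\,\rho\,d\rho .
\end{equation}
Assume \eqref{pos} and put $P=(D^2+a)^{1/2}$. This operator has compact
resolvent, so $L^2(\Sp)$ has an orthonormal basis $(\psi_n)$ with
$P\psi_n=\nu_n\psi_n$ and $\nu_n\ge0$. Write $f=\sum_nf_n(\rho)\psi_n(\theta)$.
By \eqref{form}, $\LL_{\A,a}$ acts on $f_n$ as the Friedrichs extension of
$-\partial_\rho^2-\rho^{-1}\partial_\rho+\nu_n^2\rho^{-2}$.

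For $\nu\ge0$, the Hankel transform
$\mathcal H_\nu g(\lambda)=\int_0^\infty J_\nu(\lambda\rho)g(\rho)\rho\,d\rho$
is a unitary involution of $L^2(\rho\,d\rho)$. It conjugates the Friedrichs
extension of order $\nu$ to multiplication by $\lambda^2$; see
\cite[Chapter 8, \S8]{Taylor} or \cite{DR}. Hence $H$ is injective, and for
bounded Borel $F$,
\begin{equation}\label{calculus}
F(H)f=\sum_n\big(\mathcal H_{\nu_n}F\,\mathcal H_{\nu_n}f_n\big)(\rho)\,
\psi_n(\theta).
\end{equation}

\subsection{Two estimates on the circle}

In the next lemma, $\|\cdot\|_p$ is the norm of $L^p(\Sp)$.

\begin{lemma}\label{lem:circle}
Assume \eqref{pos}. For $h\in L^2(\Sp)$, $w\in L^\infty(0,2\pi)$ and any Borel
function $R$ on $[0,\infty)$ with $(1+\nu^2)R(\nu)$ bounded,
\begin{align}
\Big\|\int_0^{2\pi}w(\tau)\cos(\tau P)h\,d\tau\Big\|_\infty
&\le C\|w\|_{L^\infty}\|h\|_1,\label{c1}\\
\|R(P)h\|_\infty&\le C\sup_{\nu\ge0}\,(1+\nu^2)|R(\nu)|\;\|h\|_1 .\label{c2}
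\end{align}
\end{lemma}

\begin{proof}
By \eqref{transport},
$|\cos(\tau D)h(\theta)|\le\frac12(|h(\theta-\tau)|+|h(\theta+\tau)|)$.
Integration in $\theta$ gives $\|\cos(\tau D)h\|_1\le\|h\|_1$. Integration in
$\tau$ gives \eqref{c1} with $D$ in place of $P$ and with $C=1$. In particular,
$S(\tau)=\int_0^\tau\cos(\tau'D)\,d\tau'$ satisfies
$\|S(\tau)h\|_\infty\le\|h\|_1$ for $0\le\tau\le2\pi$.

The function $v(\tau)=\cos(\tau P)h$ belongs to $C(\R;L^2)$ and solves
$v''+D^2v=-av$ with data $(h,0)$. By Duhamel's formula, for $0\le\tau\le2\pi$,
\begin{equation}\label{duhamel}
\|v(\tau)-\cos(\tau D)h\|_\infty
=\Big\|\int_0^\tau S(\tau-\tau')\big[av(\tau')\big]\,d\tau'\Big\|_\infty
\le\|a\|_\infty\int_0^\tau\|v(\tau')\|_1\,d\tau'.
\end{equation}
Thus $\|v(\tau)\|_1\le\|h\|_1+2\pi\|a\|_\infty\int_0^\tau\|v(\tau')\|_1d\tau'$,
and Gronwall's inequality gives $\|v(\tau)\|_1\le C\|h\|_1$. So
\eqref{duhamel} is at most $C\|h\|_1$, and \eqref{c1} follows from the case of
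$D$.

Since $P^2$ has form domain $H^1(\Sp)\subset L^\infty(\Sp)$, the operator
$B=(1+P^2)^{-1/2}$ is bounded from $L^2$ to $L^\infty$. By duality it is bounded
from $L^1$ to $L^2$. Writing $R(P)=B\,[(1+P^2)R(P)]\,B$ gives \eqref{c2}.
\end{proof}

\subsection{Equivalence of Sobolev norms}

The following lemma, also used in \cite{FZZ}, is the only place where
\eqref{sub} enters. It rests on the Hardy inequality of Laptev and Weidl
\cite{LW}, whose proof is included.

\begin{lemma}\label{lem:norms}
Assume \eqref{sub}. Then \eqref{pos} holds, and
$\|f\|_{\dot H^s_{\A,a}}\simeq\|f\|_{\dot H^s_{\A,0}}$ for $|s|\le1$.
\end{lemma}

\begin{proof}
Let $\delta=\operatorname{dist}(\Phi_\A,\Z)$. By \eqref{transport},
$e^{2\pi iD}=e^{2\pi i\Phi_\A}I$. So the spectrum of $D$ lies in $\Phi_\A+\Z$,
and $D^2\ge\delta^2$. Therefore
\[
\big(1-\delta^{-2}\|a_-\|_\infty\big)D^2\le D^2+a\le
\big(1+\delta^{-2}\|a\|_\infty\big)D^2 ,
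\]
and the constant on the left is positive. This gives \eqref{pos} and, by
\eqref{form}, the case $s=1$. Heinz's inequality \cite{Kato} states that if
$T_1,T_2\ge0$ are self-adjoint and $\|T_1f\|\le\|T_2f\|$ on the domain of $T_2$,
then $\|T_1^sf\|\le\|T_2^sf\|$ for $0\le s\le1$. This gives the range
$0\le s\le1$, and duality gives $-1\le s\le0$.
\end{proof}

\section{Kernel estimates}

Let $F$ be a bounded Borel function on $[0,\infty)$ with
$\int_0^\infty|F(\lambda)|\lambda\,d\lambda<\infty$. The free operator
$F(\sqrt{-\Delta})$ has kernel $k(|x-y|)$, where
\[
k(d)=\frac1{2\pi}\int_0^\infty F(\lambda)J_0(\lambda d)\,\lambda\,d\lambda .
\]
Put $M=\sup_{d\ge0}|k(d)|$. The precise form of \eqref{key} is as follows.

\begin{proposition}\label{prop:key}
Assume \eqref{pos}. There is a constant $C$, independent of $F$, such that
\[
\|F(H)f\|_{L^\infty(\R^2)}\le CM\|f\|_{L^1(\R^2)}
\qquad\text{for all }f\in L^1\cap L^2 .
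\]
\end{proposition}

\subsection{Representation of the radial kernel}

Recall that $|J_\nu(z)|\le1$ for $\nu,z\ge0$. The operator
$\mathcal H_\nu F\,\mathcal H_\nu$ therefore has the kernel
\[
K(\nu)=K_{\rho_1,\rho_2}(\nu)=
\int_0^\infty F(\lambda)J_\nu(\lambda\rho_1)J_\nu(\lambda\rho_2)\,
\lambda\,d\lambda .
\]
Fix $\rho_1,\rho_2>0$ and set
\[
d_\tau=(\rho_1^2+\rho_2^2-2\rho_1\rho_2\cos\tau)^{1/2},\qquad
\tilde d_\sigma=(\rho_1^2+\rho_2^2+2\rho_1\rho_2\cosh\sigma)^{1/2}.
\]
The next lemma is an integrated form of a classical product formula, which we
believe goes back to Dixon and Ferrar \cite{DF}. In it, the last term is read as
zero when $\nu=0$.

\begin{lemma}\label{lem:product}
For $\nu\ge0$,
\begin{equation}\label{product}
K(\nu)=2\int_0^\pi k(d_\tau)\cos(\nu\tau)\,d\tau
-2\sin(\pi\nu)\int_0^\infty k(\tilde d_\sigma)\,e^{-\nu\sigma}\,d\sigma .
\end{equation}
\end{lemma}

\begin{proof}
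First let $F(\lambda)=e^{-t\lambda^2}$ with $t>0$, so that
$k(d)=(4\pi t)^{-1}e^{-d^2/4t}$. Weber's integral \cite[\S13.31]{Watson} and
Schl\"afli's integral \cite[\S6.22]{Watson} state, with $z=\rho_1\rho_2/2t$,
that
\begin{gather*}
K(\nu)=\frac1{2t}\,e^{-(\rho_1^2+\rho_2^2)/4t}\,I_\nu(z),\\
I_\nu(z)=\frac1\pi\int_0^\pi e^{z\cos\tau}\cos(\nu\tau)\,d\tau
-\frac{\sin(\pi\nu)}\pi\int_0^\infty e^{-z\cosh\sigma-\nu\sigma}\,d\sigma .
\end{gather*}
Together they give \eqref{product} for this $F$.

For general $F$, Fubini's theorem shows that the difference of the two sides of
\eqref{product} is $\int_0^\infty F(\lambda)E(\lambda)\lambda\,d\lambda$, where
\[
E(\lambda)=J_\nu(\lambda\rho_1)J_\nu(\lambda\rho_2)
-\frac1\pi\int_0^\pi J_0(\lambda d_\tau)\cos(\nu\tau)\,d\tau
+\frac{\sin(\pi\nu)}\pi\int_0^\infty
J_0(\lambda\tilde d_\sigma)e^{-\nu\sigma}d\sigma
\]
is bounded and continuous. We have just seen that this difference vanishes for
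$F=e^{-t\lambda^2}$ and every $t>0$. By uniqueness of the Laplace transform,
$E=0$.
\end{proof}

\subsection{Reduction to a cosine transform}

The second term of \eqref{product} is the diffractive one. Up to a smoothing
error, it has the same form as the first.

\begin{lemma}\label{lem:split}
There are functions $w$ and $R$ such that, for all $\nu\ge0$,
\begin{equation}\label{split}
K(\nu)=\int_0^{2\pi}w(\tau)\cos(\nu\tau)\,d\tau+R(\nu),\qquad
|w|\le3M,\quad |R(\nu)|\le\frac{CM}{1+\nu^2}.
\end{equation}
Here $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $p_\sigma(\xi)=\xi/(\xi^2+\sigma^2)$. For $\nu,\sigma>0$ and $\xi\ne0$ we
have the elementary integrals
\begin{equation}\label{laplace}
e^{-\nu\sigma}=\frac2\pi\int_0^\infty p_\sigma(\xi)\sin(\nu\xi)\,d\xi,\qquad
\int_0^\infty|p_\sigma(\xi)|\,d\sigma=\frac\pi2 ,
\end{equation}
the first being an improper integral. Fix an even function
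$\eta\in C_c^\infty(-2,2)$ with $0\le\eta\le1$ and $\eta=1$ on $[-1,1]$.

On $[1,2]$, both $p_\sigma$ and $p_\sigma'$ are $O((1+\sigma^2)^{-1})$. Also
$|p_\sigma''(\xi)|\le2(\xi^2+\sigma^2)^{-3/2}$, because
$p_\sigma(\xi)=\operatorname{Re}\,(\xi+i\sigma)^{-1}$. Hence
$\|((1-\eta)p_\sigma)''\|_{L^1(0,\infty)}\le C(1+\sigma^2)^{-1}$. The function
$(1-\eta)p_\sigma$ vanishes near $0$, and it tends to $0$ at infinity together
with its derivative. Two integrations by parts therefore give
\begin{equation}\label{trunc}
\Big|e^{-\nu\sigma}
-\frac2\pi\int_0^2\eta(\xi)p_\sigma(\xi)\sin(\nu\xi)\,d\xi\Big|
\le\frac{C}{\nu^2(1+\sigma^2)} .
\end{equation}
Define
\[
b(\xi)=\frac2\pi\,\eta(\xi)\int_0^\infty p_\sigma(\xi)\,k(\tilde d_\sigma)\,
d\sigma .
\]
This function is odd and supported in $[-2,2]$, and $|b|\le M$ by
\eqref{laplace}. Multiply the expression inside the absolute value in
\eqref{trunc} by $k(\tilde d_\sigma)$ and integrate in $\sigma$. By Fubini's
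theorem,
\[
\int_0^\infty k(\tilde d_\sigma)e^{-\nu\sigma}d\sigma
=\int_0^2b(\xi)\sin(\nu\xi)\,d\xi+O(M\nu^{-2}).
\]
Since $b$ is odd,
\[
-2\sin(\pi\nu)\int_0^2b(\xi)\sin(\nu\xi)\,d\xi
=\int_{-2}^2b(\xi)\cos\big(\nu(\pi+\xi)\big)\,d\xi .
\]
By \eqref{product}, the identity in \eqref{split} thus holds with
\[
w(\tau)=2k(d_\tau)\mathbf 1_{[0,\pi]}(\tau)+b(\tau-\pi),\qquad
|R(\nu)|\le CM\nu^{-2}.
\]
Finally, \eqref{product} and $|\sin(\pi\nu)|\le\pi\nu$ give
$|K(\nu)|\le4\pi M$. So also $|R(\nu)|\le10\pi M$ for all $\nu\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Lemmas \ref{lem:split} and \ref{lem:circle} give
\[
\|K_{\rho_1,\rho_2}(P)h\|_{L^\infty(\Sp)}\le CM\|h\|_{L^1(\Sp)},
\]
uniformly in $\rho_1,\rho_2$. For $f,g\in C_c(\R^2\setminus\{0\})$, formula
\eqref{calculus} gives
\begin{align*}
\langle F(H)f,g\rangle
&=\sum_n\iint K_{\rho_1,\rho_2}(\nu_n)f_n(\rho_2)\overline{g_n(\rho_1)}\,
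\rho_1\rho_2\,d\rho_1d\rho_2\\
&=\iint\big\langle K_{\rho_1,\rho_2}(P)f(\rho_2,\cdot),\,g(\rho_1,\cdot)
\big\rangle_{L^2(\Sp)}\,\rho_1\rho_2\,d\rho_1d\rho_2 .
\end{align*}
The interchange is justified because $|K|\le4\pi M$ and, by Cauchy--Schwarz,
$\sum_n|f_n(\rho_2)g_n(\rho_1)|$ is bounded and compactly supported. Hence
$|\langle F(H)f,g\rangle|\le CM\|f\|_{L^1}\|g\|_{L^1}$, and the proposition
follows by density in $L^1\cap L^2$.
\end{proof}

\begin{remark}
Taking $F(\lambda)=e^{-(\varepsilon+it)\lambda^2}$ and letting
$\varepsilon\downarrow0$ gives
$\|e^{-it\LL_{\A,a}}\|_{L^1\to L^\infty}\le C|t|^{-1}$. This recovers the
theorem of \cite{FFFP}, now for bounded $a$ satisfying \eqref{pos}.
\end{remark}

\section{Proof of Theorem \ref{thm:decay}}

We begin with data at a single dyadic frequency.

\begin{proposition}\label{prop:local}
Assume \eqref{pos} and let $\chi\in C_c^\infty(0,\infty)$. For all $j\in\Z$ and
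$t\in\R$,
\begin{equation}\label{local}
\|e^{itH}\chi(2^{-j}H)\|_{L^1\to L^\infty}\le C\,2^{2j}(1+2^j|t|)^{-\frac12}.
\end{equation}
\end{proposition}

\begin{proof}
By Proposition \ref{prop:key}, it is enough to check this for the free
Laplacian, where it is classical. After a change of variables, the claim is
\[
\Big|\int_0^\infty e^{it\lambda}\chi(\lambda)J_0(\lambda d)\,\lambda\,
d\lambda\Big|\le C(1+|t|)^{-\frac12}\qquad\text{for all }d\ge0 .
\]
This is clear for $|t|\le1$, so let $|t|>1$. If $d\ge|t|/2$, use
$|J_0(z)|\le Cz^{-1/2}$. If $d<|t|/2$, write
$J_0(\lambda d)=\frac1\pi\int_0^\pi e^{i\lambda d\cos\omega}d\omega$ and
integrate by parts once in $\lambda$. Since $|t+d\cos\omega|\ge|t|/2$, this
gives the bound $C|t|^{-1}$.
\end{proof}

From now on, fix a real $\chi\in C_c^\infty(0,\infty)$ equal to $1$ on
$[1/2,2]$, so that $\varphi_j(H)=\chi(2^{-j}H)\varphi_j(H)$. Applying
\eqref{local} to $\chi(\lambda)$ and to $\chi(\lambda)/\lambda$ gives
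\[
\|e^{\pm itH}H^{-m}\varphi_j(H)f\|_{L^\infty}
\le C|t|^{-\frac12}\,2^{j(\frac32-m)}\|\varphi_j(H)f\|_{L^1},\qquad m=0,1 .
\]
Since $\sin(tH)=(e^{itH}-e^{-itH})/2i$, summation over $j$ proves Theorem
\ref{thm:decay}.\qed

\section{Proof of Theorem \ref{thm:Stri}}

We write $\|\cdot\|_{q,r}$ for the norm of $L^q(\R;L^r(\R^2))$. By \eqref{sol},
\[
u(t)=\tfrac12e^{itH}(f-iH^{-1}g)+\tfrac12e^{-itH}(f+iH^{-1}g).
\]
Both $s$ and $s-1$ lie in $[-1,1]$. In view of Lemma \ref{lem:norms}, the whole
theorem therefore follows once we prove, under \eqref{pos} and \eqref{adm}, that
\begin{equation}\label{goal}
\|e^{itH}f\|_{q,r}\le C\|H^sf\|_{L^2}.
\end{equation}
Put $\beta=\frac12-\frac1r$. Then \eqref{adm} reads
\begin{equation}\label{adm2}
0\le\frac2q\le\beta<\frac12,\qquad s=2\beta-\frac1q .
\end{equation}

\subsection{Frequency-localized estimates}

We use the standard $TT^*$ argument; see \cite{KT}.

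\begin{proposition}\label{prop:locstri}
Let $U_j(t)=e^{itH}\chi(2^{-j}H)$. For every admissible pair,
\[
\|U_j(t)f\|_{q,r}\le C\,2^{js}\|f\|_{L^2},\qquad j\in\Z .
\]
\end{proposition}

\begin{proof}
We have $U_j(t)U_j(t')^*=e^{i(t-t')H}\chi^2(2^{-j}H)$. Interpolating
\eqref{local} with the $L^2$ bound and using \eqref{adm2}, we get
\[
\|U_j(t)U_j(t')^*\|_{L^{r'}\to L^r}
\le C\,2^{4j\beta}(1+2^j|t-t'|)^{-\beta}
\le C\,2^{2js}|t-t'|^{-2/q}.
\]
Convolution with $|t|^{-2/q}$ maps $L^{q'}(\R)$ to $L^q(\R)$. This is the
Hardy--Littlewood--Sobolev inequality if $q<\infty$, and it is trivial if
$q=\infty$. So for $Tf=U_j(\cdot)f$, the operator $TT^*$ maps $L^{q'}L^{r'}$ to
$L^qL^r$ with norm at most $C2^{2js}$.
\end{proof}

\subsection{Conclusion of the proof}

The dyadic pieces can be summed by perturbing the exponents. This is a familiar
device; compare \cite[\S6]{KT} and \cite[\S2.3]{BHLNS}.

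If $\beta=0$, then $(q,r,s)=(\infty,2,0)$ and \eqref{goal} is unitarity. So let
$\beta>0$, in which case $s\ge\frac32\beta>0$. Choose $0<\varepsilon<1$ with
$(1+\varepsilon)\beta<\frac12$, and define
\[
\frac1{q_\pm}=\frac{1\pm\varepsilon}{q},\qquad
\frac1{r_\pm}=\frac12-(1\pm\varepsilon)\beta .
\]
By \eqref{adm2}, the pairs $(q_\pm,r_\pm)$ are admissible, with regularities
$(1\pm\varepsilon)s$. Moreover,
\[
\frac1{q_+}+\frac1{q_-}=\frac2q,\qquad \frac1{r_+}+\frac1{r_-}=\frac2r .
\]
By density we may assume that $f$ has compact spectral support in $(0,\infty)$,
so that the sums below are finite. Set
\[
u_j=e^{itH}\varphi_j(H)f=U_j(t)\varphi_j(H)f,\qquad
c_j=2^{js}\|\varphi_j(H)f\|_{L^2}.
\]
Proposition \ref{prop:locstri} gives
$\|u_j\|_{q_\pm,r_\pm}\le C2^{\pm\varepsilon sj}c_j$. Since $q,r\ge2$, the
triangle inequality in $L^{q/2}L^{r/2}$ and H\"older's inequality yield
\begin{align*}
\|e^{itH}f\|_{q,r}^2
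&=\Big\|\,\Big|\sum_ju_j\Big|^2\Big\|_{q/2,r/2}
\le2\sum_{j\le l}\|u_j\|_{q_+,r_+}\|u_l\|_{q_-,r_-}\\
&\le C\sum_{j\le l}2^{-\varepsilon s(l-j)}c_jc_l
\le C\sum_jc_j^2\le C\|H^sf\|_{L^2}^2 .
\end{align*}
The last two steps use $2c_jc_l\le c_j^2+c_l^2$ and the spectral theorem. This
proves \eqref{goal}, and with it Theorem \ref{thm:Stri}.\qed

\begin{thebibliography}{99}

\bibitem{BHLNS} N. Bez, Y. Hong, S. Lee, S. Nakamura and Y. Sawano,
\emph{On the Strichartz estimates for orthonormal systems of initial data with
regularity}, arXiv:1708.05588.

\bibitem{BFM} M. D. Blair, G. A. Ford and J. L. Marzuola,
\emph{Strichartz estimates for the wave equation on flat cones},
Int. Math. Res. Not. (2013), 562--591.

\bibitem{BPST1} N. Burq, F. Planchon, J. Stalker and A. S. Tahvildar-Zadeh,
\emph{Strichartz estimates for the wave and Schr\"odinger equations with the
inverse-square potential}, J. Funct. Anal. 203 (2003), 519--549.

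\bibitem{BPST2} N. Burq, F. Planchon, J. Stalker and A. S. Tahvildar-Zadeh,
\emph{Strichartz estimates for the wave and Schr\"odinger equations with
potentials of critical decay}, Indiana Univ. Math. J. 53 (2004), 1665--1680.

\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor,
\emph{Finite propagation speed, kernel estimates for functions of the Laplace
operator, and the geometry of complete Riemannian manifolds},
J. Differential Geom. 17 (1982), 15--53.

\bibitem{CT} J. Cheeger and M. Taylor,
\emph{On the diffraction of waves by conical singularities I, II},
Comm. Pure Appl. Math. 35 (1982), 275--331 and 487--529.

\bibitem{DGZ} P. D'Ancona, X. Gao and J. Zhang,
\emph{$L^p$ bounds for wave operators with critical electromagnetic potentials},
arXiv:2609.07464.

\bibitem{DPR} P. D'Ancona, V. Pierfelice and F. Ricci,
\emph{On the wave equation associated to the Hermite and the twisted Laplacian},
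J. Fourier Anal. Appl. 16 (2010), 294--310.

\bibitem{DR} J. Derezi\'nski and S. Richard,
\emph{On Schr\"odinger operators with inverse square potentials on the
half-line}, Ann. Henri Poincar\'e 18 (2017), 869--928.

\bibitem{DF} A. L. Dixon and W. L. Ferrar,
\emph{Integrals for the product of two Bessel functions},
Quart. J. Math. Oxford 4 (1933).

\bibitem{FFFP} L. Fanelli, V. Felli, M. A. Fontelos and A. Primo,
\emph{Time decay of scaling invariant electromagnetic Schr\"odinger equations on
the plane}, Comm. Math. Phys. 337 (2015), 1515--1533.

\bibitem{FSWZZ} L. Fanelli, X. Su, Y. Wang, J. Zhang and J. Zheng,
\emph{Intertwining operators beyond the Stark effect}, arXiv:2412.04406.

\bibitem{FZZ} L. Fanelli, J. Zhang and J. Zheng,
\emph{Dispersive estimates for 2D-wave equations with critical potentials},
Adv. Math. 400 (2022); arXiv:2003.10356.

\bibitem{GYZZ} X. Gao, Z. Yin, J. Zhang and J. Zheng,
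\emph{Decay and Strichartz estimates in critical electromagnetic fields},
J. Funct. Anal. 282 (2022); arXiv:2003.03086.

\bibitem{JZ} Q. Jia and J. Zhang,
\emph{Pointwise dispersive estimates for Schr\"odinger and wave equations on
conical singular spaces}, arXiv:2411.16029.

\bibitem{Kato} T. Kato,
\emph{Notes on some inequalities for linear operators},
Math. Ann. 125 (1952), 208--212.

\bibitem{KT} M. Keel and T. Tao,
\emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998), 955--980.

\bibitem{LW} A. Laptev and T. Weidl,
\emph{Hardy inequalities for magnetic Dirichlet forms},
Oper. Theory Adv. Appl. 108 (1999), 299--305.

\bibitem{Taylor} M. E. Taylor,
\emph{Partial Differential Equations II}, Springer, 1996.

\bibitem{Watson} G. N. Watson,
\emph{A Treatise on the Theory of Bessel Functions}, 2nd ed.,
Cambridge University Press, 1944.

\bibitem{Z} J. Zhang,
\emph{Resolvent and spectral measure for Schr\"odinger operators on flat
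Euclidean cones}, arXiv:2010.12838.

\end{thebibliography}

\end{document}
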